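\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}
\def\bH{{\mathbb H}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bE{{\mathbf E}}
\def\bt{{\mathbf t}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cB{{\mathcal B}}
\def\fs{{\mathfrak s}}
\def\fm{{\mathfrak m}}

\begin{document}

\title{On the filtrations of distorted Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the filtration of a one-dimensional diffusion, taken up to isomorphism, says about the diffusion. First, it decides strong solvability. A distorted Brownian motion with an arbitrary density, in particular a general skew Brownian motion, is a strong solution if and only if its filtration is generated by some Brownian motion, if and only if it can be constructed on some Wiener--Poisson space. The same criterion holds for every weakly well-posed scalar equation $dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t$ with locally bounded coefficients and $\sigma\geq 0$. Second, the filtration may determine the diffusion completely. Let the density be $e^{-V}$, where $V$ is a path of a fractional Brownian motion with Hurst index $H$. For $H\geq 1/2$ the filtration is Brownian. For $H<1/2$ we prove that, almost surely, it has no non-trivial automorphism and its isomorphism class determines $V$ up to reflection. Along the way we show that no separable filtered probability space supports weak solutions of all uniformly elliptic scalar equations.
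\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\rho$ be a positive function on an interval. The \emph{distorted Brownian motion} with density $\rho$ is the diffusion $X$ associated with the Dirichlet form $\frac12\int f'g'\rho\,dx$ on $L^2(\rho\,dx)$. Formally it solves the stochastic differential equation (SDE)
\begin{equation}\label{EQ1}
 dX_t=dW_t+\frac{\rho'}{2\rho}(X_t)\,dt .
\end{equation}
The drift need not be a function or even a measure, but the Brownian motion $W$ is always well defined as the martingale part in Fukushima's decomposition of $X$ (see \cite{FOT11}). We call $X$ a \emph{strong solution} if it is adapted to the filtration of $W$.

The basic example is the skew Brownian motion, for which $\rho$ has a single jump. It is strong by \cite{HS81}. More generally, $X$ is strong when $\log\rho$ is locally of bounded variation \cite{Na72,LG84} or is H\"older continuous of order $1/2$ \cite{YW71,BC01}. Li \cite{Li18} determined all $\rho$ for which $X$ is a semi-martingale. These \emph{general skew Brownian motions} solve an SDE involving local times, whose drift measure need not be locally finite. The failures of pathwise uniqueness found in \cite{Li18} come from different densities sharing one drift measure. Once $\rho$ is fixed the law is fixed, and it remains to ask whether the noise determines the path. Barlow \cite{Ba82} showed that it need not, even for a continuous, uniformly elliptic coefficient.

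A process that is not a functional of $W$ may still be a functional of another Brownian motion. A filtration is called \emph{Brownian} if some one-dimensional Brownian motion generates it. Tanaka's equation, Tsirelson's equation \cite{ES99b} and the planar Markovian equation of Cox and Robinson \cite{CR22} have no strong solution, yet their solutions generate Brownian filtrations. In the other direction, there are non-Brownian filtrations in which one Brownian motion represents all martingales. They were obtained by a change of measure \cite{DFST96}, from Walsh's Brownian motion \cite{Ts97,BEKSY98}, by a change of time \cite{ES99a} and from sticky Brownian motion \cite{Wa99}. The main obstruction used in this subject is Tsirelson's \emph{cosiness}; see the survey \cite{Ts98}.

This paper has two purposes. The first is to show that for one-dimensional diffusions these two questions are the same. By Theorem~\ref{THMA}, \emph{a distorted Brownian motion is a strong solution if and only if its filtration is Brownian.} It is even enough that the filtration be cosy, or that $X$ can be built in a non-anticipating way from infinitely many Brownian motions and a Poisson measure. No regularity of $\rho$ is needed. The theorem also covers degenerate and time-dependent scalar SDEs, and it characterizes the regular diffusions with a Brownian filtration (Corollary~\ref{CORREG}). Thus pathwise uniqueness is a property of the abstract filtration.

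The proof compares two copies of $X$ whose noises have an adapted correlation at most $\theta<1$. We show that the constant correlation $\theta$ keeps them closest. Optimality of the synchronous coupling was proved in \cite{BT19} for smooth coefficients and in \cite{BKR22} under pathwise uniqueness, which is the very property we have to derive. We use instead the iterated martingale representation that underlies the chaos expansions of \cite{VK76,LR02}. The key point is that its kernels, at each time, are the chaos coefficients of a \emph{non-negative} Wiener functional (Lemma~\ref{LMPOS}). For a related use of monotonicity in discrete negative time, see \cite{JLR15}.

The second purpose is to find out what the filtration looks like when it is not Brownian. Take $\rho=e^{-V}$, where $V$ is a fixed sample path of a fractional Brownian motion with Hurst index $H$. For $H=1/2$ this is Brox's diffusion \cite{Br86}. For $H\geq1/2$ the process is strong (see \cite{YW71,HLM17}), so the isomorphism class of its filtration retains nothing of $V$. By Theorem~\ref{THMB}, for $H<1/2$ it retains everything: \emph{almost surely, the filtration has no automorphism other than the identity, and every regular diffusion with an isomorphic filtration is a homeomorphic image of $X$.} In particular the abstract filtration determines the whole potential as seen from the starting point, up to reflection. We know of no earlier rigidity theorem of this kind for the filtration of a diffusion.

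This result rests on an estimate showing that two rescaled versions of a rough diffusion cannot stay close under any adapted coupling. The idea that a rough coefficient drives nearby solutions apart is Barlow's \cite{Ba82}. Here it implies that a separable filtered space supports only countably many rescalings (Theorem~\ref{THMC}). Self-similarity and local independence of $V$ then show that the randomness produced in one region of space cannot run the diffusion in any other region.

The paper is arranged as follows. The framework is set up in \S\ref{SEC2}, and the criterion for strong solutions is proved in \S\ref{SEC3}. Rough potentials are treated in \S\ref{SEC4} and rigidity in \S\ref{SEC5}. These last two sections do not depend on \S\ref{SEC3}. Two facts on fractional Brownian motion are proved in the appendix.

\subsection*{Notations}
Filtrations satisfy the usual conditions, and natural filtrations are augmented accordingly. An \emph{isomorphism} from $(\cF_t)$ to $(\cG_t)$ is a probability preserving isomorphism between the measure algebras of $\cF_\infty$ and $\cG_\infty$ which maps each $\cF_t$ onto $\cG_t$. It acts on random variables and on continuous processes. A probability space is \emph{separable} if its $L^2$ space is. All diffusions are conservative. For processes, ``a.e.'' refers to $dt\otimes d\bP$. We follow \cite{RY99} for stochastic calculus and regular diffusions.

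\section{Distorted Brownian motions}\label{SEC2}

Let $I$ be an interval and let $\rho,1/\rho\in L^1_{\mathrm{loc}}(I)$. The distorted Brownian motion on $I$ is the regular diffusion with scale function $\fs=\int dx/\rho$ and speed measure $\fm(dx)=\rho(x)dx$, reflected at those endpoints which belong to $I$. Its generator is $\frac12\frac{d}{d\fm}\frac{d}{d\fs}$. A general distorted Brownian motion on $\bR$ is a process of this form on each of its effective intervals, and all other points are traps \cite[Lemma~2.1]{Li18}.

The process $\fs(X)$ is a time change of a (reflected) Brownian motion, hence a semi-martingale. Its martingale part $M$ satisfies $d\langle M\rangle_t=\rho(X_t)^{-2}dt$, and the Brownian motion in \eqref{EQ1} is the additive functional
\begin{equation}\label{EQW}
 W_t=\int_0^t\rho(X_s)\,dM_s .
\end{equation}
Only the following properties of $(X,W)$ will be used in \S\ref{SEC3}.

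\begin{definition}\label{DEFD}
A \emph{driven diffusion} on $I$ is a Borel family $(\bP_{s,x})_{s\geq0,x\in I}$ of laws of a continuous process $(X,W)$ in $I\times\bR$ such that the following hold under each $\bP_{s,x}$, with $(\cF_t)$ the natural filtration of $(X,W)$.
\begin{itemize}
\item[(D1)] $X_0=x$ and $W$ is a standard $(\cF_t)$-Brownian motion. For every bounded stopping time $S$, the law of $(X_{S+\cdot},W_{S+\cdot}-W_S)$ given $\cF_S$ is $\bP_{s+S,X_S}$.
\item[(D2)] Every square integrable martingale is a constant plus a stochastic integral with respect to $W$.
\item[(D3)] For some bounded continuous increasing $g$, the process $g(X)$ is a semi-martingale with martingale part $\int\gamma\,dW$, where $\gamma\geq0$. Moreover, for every $t$ and bounded Borel $h$, the integrand representing $h(X_t)$ vanishes a.e. on $\{\gamma=0\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{LMEX}
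Each of the following defines a driven diffusion:
\begin{itemize}
\item[(1)] a distorted Brownian motion on $I$, with $W$ given by \eqref{EQW};
\item[(2)] the equation
\begin{equation}\label{EQSDE}
 dX_t=b(t,X_t)dt+\sigma(t,X_t)dW_t
\end{equation}
on $\bR$, where $b$ and $\sigma\geq0$ are Borel and locally bounded, provided that weak existence and uniqueness in law hold from every initial time and position.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Property (D1) is the strong Markov property of $X$. A regular diffusion in natural scale with no absorbing point has the representation property with respect to its martingale part (see \cite{CU24}). Since $dM=\rho(X)^{-1}dW$, this gives (D2). For (D3) take $g=\arctan\circ\,\fs$; then $\gamma>0$ a.e.

(2) The joint law of $(X,W)$ is unique by \cite{Ch02}, so the martingale problem for $(t,X_t,W_t)$ is well posed. This yields measurability and (D1) (see \cite[\S6.2]{SV79} and \cite[Chapter~21]{Ka02}), as well as (D2) (see \cite[Theorem~III.4.29]{JS03}). Take $g=\arctan$, so that $\gamma=g'(X)\sigma$. Let $K$ be bounded and predictable, and let it vanish outside $\{\gamma=0\}$. By Girsanov's theorem, $X$ still solves \eqref{EQSDE} after the change of measure by the stochastic exponential of $\varepsilon\int_0^{\cdot\wedge t}KdW$, so its law is unchanged. Differentiating at $\varepsilon=0$ gives $\bE[h(X_t)\int_0^tKdW]=0$, and (D3) follows.
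\end{proof}

\begin{definition}
A \emph{realization} of $\bP_{s,x}$ in a filtration $(\cG_t)$ is an adapted pair $(X,W)$ with law $\bP_{s,x}$ such that $W$ is a $(\cG_t)$-Brownian motion. The \emph{correlation} of two realizations $(X,W)$ and $(X',W')$ in one filtration is the process $c_t=d\langle W,W'\rangle_t/dt$.
\end{definition}

For \eqref{EQSDE}, realizations are just solutions. By (D2), the martingales of a realization remain martingales in $(\cG_t)$. Hence a realization of a distorted Brownian motion is the same as a copy of $X$ that is Markov with respect to $(\cG_t)$.

\section{Strong solutions and Brownian filtrations}\label{SEC3}

A \emph{Wiener--Poisson filtration} is one generated by a finite or infinite sequence of independent Brownian motions and an independent, possibly trivial, Poisson point process.

\begin{theorem}\label{THMA}
Let $(\bP_{s,x})$ be a driven diffusion, $x_0\in I$ and $\bP=\bP_{0,x_0}$. The following are equivalent.
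\begin{itemize}
\item[(1)] Under $\bP$, the process $X$ is adapted to the filtration of $W$.
\item[(2)] Pathwise uniqueness holds: two realizations of $\bP$ in one filtration with the same $W$ coincide.
\item[(3)] Under $\bP$, the filtration $(\cF_t)$ is Brownian.
\item[(4)] $\bP$ has a realization in some Wiener--Poisson filtration.
\item[(5)] For all $T,\varepsilon>0$ there are a constant $\theta<1$ and two realizations of $\bP$ in one filtration such that $|c|\leq\theta$, and $\sup_{t\leq T}|X_t-X'_t|\leq\varepsilon$ with probability at least $1-\varepsilon$.
\end{itemize}
\end{theorem}

\begin{remark}
Cosiness of $(\cF_t)$ in the sense of \cite{Ts97} follows from (3) and implies (5), so it may be added to the list. The three equations mentioned in the introduction satisfy (3) but not (1). They show, in turn, that the sign condition on $\sigma$, the Markov property and the dimension one cannot be dropped.
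\end{remark}

\subsection{A lemma}

We recall the coupling of Yamada and Watanabe \cite{YW71}. Given $x,y\in I$, sample a Brownian motion $W$, and then sample $X$ and $X'$ independently from $\bP_{s,x}(\cdot\,|W)$ and $\bP_{s,y}(\cdot\,|W)$. By (D1), the conditional law of $X_{\cdot\wedge t}$ given $W$ depends only on $W_{\cdot\wedge t}$, and likewise for $X'$. Hence $W$ is a Brownian motion in the filtration of $(X,X',W)$, and $(X,W)$, $(X',W)$ are realizations in it.

\begin{lemma}\label{LMMON}
Let $f$ be bounded and non-decreasing, and let $\Psi\geq0$ be an integrable functional of $(W_u)_{u\leq t}$. Then $x\mapsto\bE_{s,x}[f(X_t)\Psi(W)]$ is non-decreasing.
\end{lemma}
\begin{proof}
We may assume that $\Psi$ is bounded. For $u\leq t$ set
\[
 \phi(u,z,w):=\bE_{s+u,z}[f(X_{t-u})\Psi(w\oplus_uW)],
\]
where $w\oplus_uW$ follows $w$ up to time $u$ and continues with the increments of $W$. By (D1) and the optional section theorem, $\phi(u,X_u,W)$ is indistinguishable from the martingale $\bE_{s,x}[f(X_t)\Psi(W)|\cF_u]$, which is continuous by (D2).

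Let $x<y$ and use the coupling above. Then $\phi(u,X_u,W)$ and $\phi(u,X'_u,W)$ are bounded continuous martingales in one filtration. Let $S:=t\wedge\inf\{u:X_u=X'_u\}$. If $X_S=X'_S$, the two martingales agree at $S$. Otherwise $S=t$ and $X_t<X'_t$, and their values are $f(X_t)\Psi(W)\leq f(X'_t)\Psi(W)$. Optional stopping gives the result.
\end{proof}

\subsection{Iterated martingale representation}

Fix $T>0$, $\theta\in(0,1)$ and a bounded non-decreasing $f$, and let $\xi:=f(X_T)$ under $\bP$. Write
\[
 \Delta_n:=\{\bt=(t_1,\dots,t_n):0<t_1<\dots<t_n<T\}.
\]
The set $\Delta_0$ is a single point of mass one, for which we put $t_1:=T$ and $\xi_\bt:=\xi$. Applying (D2) repeatedly, we define $\xi_\bt\in L^2(\cF_{t_1})$ for a.e. $\bt\in\Delta_n$ by
\begin{equation}\label{EQIT}
 \xi_\bt=\bE\xi_\bt+\int_0^{t_1}\xi_{s,\bt}\,dW_s .
\end{equation}
The map from a random variable to its integrand is a linear contraction between $L^2$ spaces. So there are jointly measurable versions, predictable in the first time variable, and
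\begin{equation}\label{EQBD}
 \int_{\Delta_n}\bE\xi_\bt^2\,d\bt\leq\bE\xi^2,\qquad n\geq0 .
\end{equation}

Let $\bH:=\bigoplus_{n\geq0}L^2(\Delta_n)$, with inner product $(\cdot,\cdot)$. Let $\cI$ be the Wiener--It\^o isometry, given by iterated integrals, from $\bH$ onto $L^2(\sigma(W_t:t\leq T))$. Put $\bH_+:=\{l:\cI(l)\geq0\}$. Clearly $k\in\bH_+$ if and only if $(k,l)\geq0$ for all $l\in\bH_+$. We need two operators that preserve $\bH_+$. The first, $\Pi_r$, multiplies every component by $1_{\{t_1\geq r\}}$; it corresponds to conditioning on the increments of $W$ on $[r,T]$. The second, $\Gamma$, multiplies the $n$-th component by $\theta^{n/2}$; it is an Ornstein--Uhlenbeck operator, positive by Mehler's formula.

For $l\in L^2(\Delta_n)$, using \eqref{EQIT} and It\^o's isometry $n$ times gives
\begin{equation}\label{EQCH}
 \bE[\xi\,\cI(\Pi_rl)|\cF_r]=\int_{\Delta_n}1_{\{t_1\geq r\}}\,l(\bt)\,\bE[\xi_\bt|\cF_r]\,d\bt .
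\end{equation}
The case $r=0$ identifies the chaos coefficients of $\bE[\xi|W]$. Therefore
\begin{equation}\label{EQAN}
 \sum_{n\geq0}a_n=\bE\big[\bE[\xi|W]^2\big],\qquad\text{where } a_n:=\int_{\Delta_n}(\bE\xi_\bt)^2d\bt .
\end{equation}
Finally, let $Z_s\in\bH$ have the $n$-th component $\bt\mapsto\theta^{n/2}1_{\{t_1>s\}}\xi_{s,\bt}$. The process $Z$ is predictable, and $\bE\int_0^T\|Z_s\|^2ds<\infty$ by \eqref{EQBD}.

\begin{lemma}\label{LMPOS}
$Z_s\in\bH_+$ a.e.
\end{lemma}
\begin{proof}
By separability it is enough to fix $l\in\bH_+$ and to prove that $z_s:=(Z_s,l)\geq0$ a.e. For $r\leq T$, the variable $\cI(\Pi_r\Gamma l)$ is a non-negative functional of the increments of $W$ on $[r,T]$. By (D1) and Lemma~\ref{LMMON},
\[
 \bE[\xi\,\cI(\Pi_r\Gamma l)|\cF_r]=h_r(X_r)
\]
for a bounded non-decreasing function $h_r$. By \eqref{EQCH}, \eqref{EQIT} and the stochastic Fubini theorem,
\begin{equation}\label{EQHR}
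 h_r(X_r)=\bE h_r(X_r)+\int_0^r(Z_s,\Pi_rl)\,dW_s .
\end{equation}
Let $r_k:=kT2^{-m}$, and set $z^m_s:=(Z_s,\Pi_{r_{k+1}}l)$ for $s\in(r_k,r_{k+1}]$. Since $z_s=(Z_s,\Pi_sl)$ and $r\mapsto\Pi_rl$ is continuous, $z^m\to z$ in $L^2(ds\otimes d\bP)$. By \eqref{EQHR} and (D3), each $z^m$ vanishes a.e. on $\{\gamma=0\}$, and hence so does $z$. It remains to show that $z\gamma\geq0$.

Put $N^m:=\int z^mdW$ and $G:=g(X)=G_0+\int\gamma\,dW+A$, with $A$ of finite variation. Write $\delta_k$ for the increment over $[r_k,r_{k+1}]$. Two non-decreasing functions of one real random variable are non-negatively correlated. Thus \eqref{EQHR} gives
\begin{equation}\label{EQCOV}
 \bE[\delta_kN^m\,\delta_kG\,|\cF_{r_k}]=\operatorname{Cov}\big(h_{r_{k+1}}(X_{r_{k+1}}),g(X_{r_{k+1}})\,\big|\,\cF_{r_k}\big)\geq0 .
\end{equation}
Let $S$ be a stopping time such that $\int_0^S\gamma^2ds+\int_0^S|dA|$ is bounded. Take dyadic points $a<b$ of $[0,T]$ and $E\in\cF_a$. For large $m$, \eqref{EQCOV} yields
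\[
 \sum_{a\leq r_k<b}\bE\big[1_E1_{\{r_k<S\}}\,\delta_kN^m\,\delta_kG\big]\geq0 .
\]
We have $1_{\{r_k<S\}}\delta_kG=\delta_kG_{\cdot\wedge S}$ for all but at most one $k$, and $G$ is bounded. The variation of $A_{\cdot\wedge S}$ is bounded too. So the last sum equals
\[
 \bE\Big[1_E\int_a^b1_{\{s\leq S\}}z^m_s\gamma_s\,ds\Big]+O\big(\bE\max_k|\delta_kN^m|\big).
\]
The error tends to zero, because $N^m$ converges to the continuous martingale $\int z\,dW$ uniformly in $L^2$. Hence $\bE[1_E\int_a^b1_{\{s\leq S\}}z_s\gamma_sds]\geq0$. The sets $(a,b]\times E$ form a semiring generating the predictable $\sigma$-field on $(0,T]$. Therefore $z\gamma\geq0$ a.e. on $[0,S\wedge T]$, and we let $S\uparrow\infty$.
\end{proof}

\begin{proposition}\label{PROID}
Consider two realizations of $\bP$ in one filtration, with correlation $c$. Let $\xi,Z$ and $\xi',Z'$ be the corresponding copies of the objects above. Then
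\begin{equation}\label{EQID}
 \bE[\xi\xi']=\sum_{n\geq0}\theta^na_n-\bE\int_0^T(\theta-c_s)(Z_s,Z'_s)\,ds .
\end{equation}
If $c\leq\theta$, then
\begin{equation}\label{EQGAP}
 \bE\big[(f(X_T)-f(X'_T))^2\big]\geq2\,\bE\big[\operatorname{Var}(f(X_T)|W)\big].
\end{equation}
\end{proposition}
\begin{proof}
Set
\[
 b_n:=\int_{\Delta_n}\bE[\xi_\bt\xi'_\bt]\,d\bt,\qquad q_n(s):=\int_{\Delta_n}1_{\{t_1>s\}}\xi_{s,\bt}\,\xi'_{s,\bt}\,d\bt .
\]
Then $b_{n+1}=\bE\int_0^Tq_n(s)ds$, while \eqref{EQIT} gives $b_n=a_n+\bE\int_0^Tc_sq_n(s)ds$. Consequently
\[
 \theta^nb_n-\theta^{n+1}b_{n+1}=\theta^na_n-\bE\int_0^T(\theta-c_s)\theta^nq_n(s)\,ds .
\]
By \eqref{EQBD} we may sum over $n$. Since $\sum_n\theta^nq_n(s)=(Z_s,Z'_s)$, we obtain \eqref{EQID}. Lemma~\ref{LMPOS} shows that $(Z_s,Z'_s)\geq0$. If $c\leq\theta$, it follows that $\bE[\xi\xi']\leq\sum_na_n$, which is \eqref{EQGAP} by \eqref{EQAN}.
\end{proof}

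\subsection{Proof of Theorem~\ref{THMA}}

\emph{(1) $\Leftrightarrow$ (2).} If $X$ is a function of $W$ under $\bP$, it is the same function in every realization. Conversely, (2) applied to the coupling of Yamada and Watanabe shows that $X$ is a function of $W$. It is then adapted, as the conditional law of $X_{\cdot\wedge t}$ depends only on $W_{\cdot\wedge t}$.

\emph{(1) $\Rightarrow$ (3) $\Rightarrow$ (4).} This is clear.

\emph{(4) $\Rightarrow$ (5).} We follow \cite{Ts97}. Let $B=(B^k)$ and $N$ be the Brownian motions and the point process, and write the realization as $(X,W)=F(B,N)$. The continuous martingale $W$ has the form $\sum_k\int K^kdB^k$ with $\sum_k(K^k)^2=1$. Let $\tilde B$ be an independent copy of $B$, and put
\[
 B':=\theta B+\sqrt{1-\theta^2}\,\tilde B,\qquad (X',W'):=F(B',N).
\]
Both pairs are realizations in the filtration of $(B,\tilde B,N)$, and $|c|=\theta|\sum_kK^kK'^k|\leq\theta$. For every square integrable functional $\Psi$ we have $\Psi(B',N)\to\Psi(B,N)$ in $L^2$ as $\theta\uparrow1$, by strong continuity of the Ornstein--Uhlenbeck semigroup. Hence $X'\to X$ in probability, uniformly on $[0,T]$.

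\emph{(5) $\Rightarrow$ (1).} Take $f=\arctan$. By (5) the left side of \eqref{EQGAP} can be made arbitrarily small, while the right side depends only on $\bP$. So $X_T$ is a function of $W$ for every $T$, and (1) follows as above. \qed

\subsection{Regular diffusions}

For a distorted Brownian motion, $(\cF_t)$ is the natural filtration of $X$ alone, by \eqref{EQW}. Theorem~\ref{THMA} thus applies to each general skew Brownian motion of \cite{Li18} started in one of its effective intervals. No other regular diffusions need to be considered, by the next corollary.

\begin{corollary}\label{CORREG}
Let $Y$ be a regular diffusion on an interval with no absorbing endpoint, started from a point. Its filtration is Brownian if and only if $Y$ is a homeomorphic image of a distorted Brownian motion which is a strong solution.
\end{corollary}
\begin{proof}
Sufficiency is clear. For necessity, assume that $Y$ is in natural scale, with speed measure $\fm$ and martingale part $M$. Let the Brownian motion $B$ generate its filtration. Each of $M$ and $B$ is a stochastic integral of the other (see \cite{CU24}), so $d\langle M\rangle_t$ is equivalent to $dt$. The diffusion local times $\ell^z$ satisfy
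\[
 \int_0^t1_A(Y_s)ds=\int_A\ell^z_t\,\fm(dz),\qquad\int_0^t1_A(Y_s)d\langle M\rangle_s=\int_A\ell^z_t\,dz,
\]
and $\bE\ell^z_\infty>0$ for every $z$. Hence $\fm(dz)=p(z)dz$ with $p>0$ a.e. Let $\Lambda:=\int\sqrt p\,dz$. Then $\Lambda(Y)$ is the distorted Brownian motion with density $\sqrt p\circ\Lambda^{-1}$, and it is strong by Theorem~\ref{THMA}.
\end{proof}

\section{Rough potentials}\label{SEC4}

From now on $\rho=e^{-V}$ with $V\in C(\bR)$, and $\fs_V(x):=\int_0^xe^{V(y)}dy$. A \emph{$V$-diffusion} in a filtration is a continuous adapted process $Y$ such that $\fs_V(Y)$ is a local martingale with
\[
 d\langle\fs_V(Y)\rangle_t=e^{2V(Y_t)}dt .
\]
These are the realizations of the distorted Brownian motion with density $e^{-V}$, from any starting point. We also need a local version.

\begin{definition}\label{DEFC}
A filtered probability space \emph{carries $V$ on} a compact interval $J$ if there are a stopping time $R\leq1$ with $\bP(R>0)>0$ and a continuous adapted $J$-valued process $Y$ such that $\fs_V(Y)$ is a martingale with bracket $\int_0^{t\wedge R}e^{2V(Y_s)}ds$.
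\end{definition}

This property depends on $V$ only through its increments on $J$.

\begin{definition}
A function $V\in C(\bR)$ is \emph{rough of order $H$} if for all $\varepsilon,L>0$ there is $h_0>0$ such that, for $|x|\leq L$ and $0<|h|\leq h_0$,
\begin{gather}
 |V(x+h)-V(x)|\leq|h|^{H-\varepsilon},\label{EQR1}\\
 \operatorname*{osc}_{z:\,|z-x|\leq|h|^{1-\varepsilon}}\big(V(z+h)-V(z)\big)\geq|h|^{H+\varepsilon}.\label{EQR2}
\end{gather}
\end{definition}

Almost every path of a fractional Brownian motion with Hurst index $H$ is rough of order $H$ (Lemma~\ref{LMFBM1}).

\subsection{A lemma}

The point of the following estimate is that its constants depend neither on the coupling nor on $\delta$.

\begin{lemma}\label{LMSEP}
Let $V$ be rough of order $H\in(0,1/2)$ and let $L\geq1$. There are $C,\kappa>0$ with the following property. Let $\lambda,\lambda',b,b'\in[1/L,L]$ satisfy
\[
 \delta:=|\lambda-\lambda'|>0,\qquad|b-b'|\leq L\delta .
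\]
Let $R\leq1$ be a stopping time of a filtration $(\cG_t)$, and let $Y,Y'$ be continuous adapted processes in $[-L,L]$. Assume that $\fs_{bV}(Y)$ and $\fs_{b'V}(Y')$ are martingales with brackets $\int_0^{t\wedge R}\lambda^2e^{2bV(Y_s)}ds$ and $\int_0^{t\wedge R}\lambda'^2e^{2b'V(Y'_s)}ds$. Then
\[
 \bE\int_0^R1_{\{|Y_t-Y'_t|\leq r\}}dt\leq Cr^\kappa,\qquad r>0 .
\]
\end{lemma}
\begin{proof}
Take a small $\varepsilon>0$, put $\alpha:=H-\varepsilon$, and for small $r$ set
\[
 \mu:=r^{1-H/3},\qquad\eta:=r^{(H+2\varepsilon)/\alpha},\qquad w:=r^{1-2\varepsilon},\qquad u:=r^{2-5\varepsilon}.
\]
As $\varepsilon\downarrow0$, the exponents in $\eta$ and $w$ tend to $1$ and that in $u$ tends to $2$. Since $(1-H/3)(1+H)>1$, we may take $\varepsilon$ so small that, as $r\downarrow0$,
\begin{equation}\label{EQSMALL}
 \mu^{1+\alpha}+rw^\alpha+u\mu^{\alpha-1}=o(\eta),\qquad\mu^\alpha=o(r^{2\varepsilon}).
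\end{equation}
Note also that $\eta\leq r$ and $w^2=o(u)$. Below, the constants $c,C$ and the required smallness of $r$ depend only on $V,L,\varepsilon$. Write
\[
 h_t:=Y'_t-Y_t,\qquad m(z,h):=b\big(V(z+h)-V(z)\big)+\log(\lambda'/\lambda).
\]

\emph{Step 1. A semi-martingale that measures the gap.} Let $\psi:=\fs_{bV}\circ\fs_{b'V}^{-1}$. Its derivative $e^{(b-b')V}\circ\fs_{b'V}^{-1}$ is $\alpha$-H\"older with constant $C\delta$ on $\fs_{b'V}([-L-1,L+1])$. Mollify $\psi$ by an even kernel at scale $\mu$. The result $\psi_\mu$ satisfies, on $\fs_{b'V}([-L,L])$,
\[
 |\psi_\mu-\psi|\leq C\delta\mu^{1+\alpha},\qquad|\psi'_\mu-\psi'|\leq C\delta\mu^\alpha,\qquad|\psi''_\mu|\leq C\delta\mu^{\alpha-1}.
\]
Define
\begin{equation}\label{EQD}
 D:=\psi_\mu(\fs_{b'V}(Y'))-\fs_{bV}(Y)=\int_Y^{Y'}e^{bV(y)}dy+O(\mu^{1+\alpha}).
\end{equation}
This is a bounded continuous semi-martingale, constant after $R$, whose drift has a density bounded by $C\delta\mu^{\alpha-1}$. Its two terms have diffusion coefficients $\lambda'e^{bV(Y')}+O(\delta\mu^\alpha)$ and $\lambda e^{bV(Y)}$. By the Kunita--Watanabe inequality,
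\begin{equation}\label{EQLOW}
 d\langle D\rangle_t\geq\big(c\,|m(Y_t,h_t)|-C\delta\mu^\alpha\big)_+^2\,dt\quad\text{on }[0,R].
\end{equation}
By Tanaka's formula the expected local time of $D$ at any level is at most $C(1+\delta\mu^{\alpha-1})$. Since $|h_t|\leq2r$ implies $|D_t|\leq Cr$, we get
\begin{equation}\label{EQUP}
 \bE\int_0^R1_{\{|h_t|\leq2r\}}d\langle D\rangle_t\leq Cr(1+\delta\mu^{\alpha-1}).
\end{equation}
On $\{h_t=0\}$ the right side of \eqref{EQLOW} is at least $c\delta^2dt$. Letting $r\downarrow0$ in \eqref{EQUP}, we conclude that
\begin{equation}\label{EQZERO}
 \bE\int_0^R1_{\{h_t=0\}}dt=0 .
\end{equation}

\emph{Step 2. Where the bracket grows.} Let $|y|\leq L$ and $r/2<|h|\leq r$. Let $z=z(y,h)$ be the smallest maximizer of $|m(\cdot,h)|$ on $[y-r^{1-\varepsilon},y+r^{1-\varepsilon}]$. By \eqref{EQR2}, $|m(z,h)|\geq cr^{H+\varepsilon}$. By \eqref{EQR1},
\[
 c\delta\leq|m(z,h)|+Cr^{H-\varepsilon}\leq Cr^{-2\varepsilon}|m(z,h)|.
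\]
Hence $|m(z,h)|\geq c\chi$, where
\[
 \chi:=r^{H+\varepsilon}+\delta r^{2\varepsilon}.
\]
Moving $z$ and $h$ by at most $\eta$ changes $m$ by at most $C\eta^\alpha=o(\chi)$. Also $\delta\mu^\alpha=o(\chi)$ by \eqref{EQSMALL}. Therefore \eqref{EQLOW} gives
\begin{equation}\label{EQGOOD}
 d\langle D\rangle_s\geq c\chi^2ds\quad\text{on }\{s<R,\ |Y_s-z|\leq\eta,\ |h_s-h|\leq\eta\}.
\end{equation}

\emph{Step 3. A local lower bound.} Fix $t\in[0,1]$. Put
\begin{gather*}
 A_t:=\{t<R,\ r/2<|h_t|\leq r\},\qquad B_t:=\{\bP(R<t+u|\cG_t)\leq1/4\},\\
 U:=(t+u)\wedge\inf\{s\geq t:|h_s-h_t|=\eta\text{ or }|Y_s-Y_t|=w\}.
\end{gather*}
We claim that
\begin{equation}\label{EQLOC}
 \bE[\langle D\rangle_U-\langle D\rangle_t\,|\cG_t]\geq c\chi^2\eta^2\quad\text{on }A_t\cap B_t .
\end{equation}
In proving this we work on $A_t\cap B_t$, and all probabilities and means are conditional on $\cG_t$. The bracket of $\fs_{bV}(Y)$ has mean increment at most $Cw^2$ over $[t,U]$. So $\{U=t+u\leq R\}$ has probability at most $Cw^2/u\leq1/4$, and $\{U<t+u\}$ has probability at least $1/2$. There are two cases.

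Suppose that $|h_U-h_t|=\eta$ with probability at least $1/4$. By \eqref{EQD} and \eqref{EQSMALL},
\[
 D_s=e^{bV(Y_t)}h_s+O(rw^\alpha+\mu^{1+\alpha})=e^{bV(Y_t)}h_s+o(\eta),\qquad t\leq s\leq U.
\]
The drift of $D$ contributes $O(u\mu^{\alpha-1})=o(\eta)$ over this interval. Thus the martingale part of $D$ moves by at least $c\eta$ with probability at least $1/4$. This gives \eqref{EQLOC}, because $\chi\leq C$.

Otherwise $|Y_U-Y_t|=w$ with probability at least $1/4$. Let $z=z(Y_t,h_t)$ and $|z'-z|\leq\eta$. By Tanaka's formula, the local time of $\fs_{bV}(Y)$ at $\fs_{bV}(z')$ has mean increment at least $cw-Cr^{1-\varepsilon}\geq\eta$ over $[t,U]$. By the occupation times formula, $Y$ spends mean time at least $c\eta^2$ in $[z-\eta,z+\eta]$ during $[t,U\wedge R]$. Now \eqref{EQGOOD} gives \eqref{EQLOC}.

\emph{Step 4. Summation.} On $A_t$ we have $|h_s|\leq2r$ for $s\in[t,U]\subset[t,t+u]$. Integrating \eqref{EQLOC} in $t$ and using \eqref{EQUP},
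\[
 c\chi^2\eta^2\int_0^1\bP(A_t\cap B_t)dt\leq Cur(1+\delta\mu^{\alpha-1}).
\]
Moreover $\int_0^1\bP(A_t\setminus B_t)dt\leq4\int_0^1\bP(t<R<t+u)dt\leq4u$. Since $\chi^2\geq r^{2H+2\varepsilon}$ and $\chi^2\geq\delta r^{H+3\varepsilon}$, we arrive at
\[
 \bE\int_0^R1_{\{r/2<|h_t|\leq r\}}dt\leq4u+\frac{Cu}{\eta^2}\,r^{1-2H-2\varepsilon}+\frac{Cu}{\eta^2}\,r^{1-H-3\varepsilon}\mu^{\alpha-1}.
\]
As $\varepsilon\downarrow0$, the exponents of $r$ in these three terms tend to $2$, $1-2H$ and $H(1-H)/3$. So they are all positive for small $\varepsilon$. Summing over the scales $r2^{-k}$, $k\geq0$, and adding \eqref{EQZERO} proves the lemma for small $r$. For the remaining $r$ it suffices to enlarge $C$.
\end{proof}

\subsection{Non-existence of a universal filtration}

\begin{theorem}\label{THMC}
Let $V$ be rough of order $H\in(0,1/2)$, let $\beta\in\bR$, and put $V_\lambda(x):=\lambda^{-\beta}V(\lambda x)$. For every separable filtered probability space, there are at most countably many $\lambda>0$ such that the space carries $V_\lambda$ on some compact interval.
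\end{theorem}
\begin{proof}
For each such $\lambda$, take a stopping time $R^\lambda$ and a process as in Definition~\ref{DEFC}, and let $Y^\lambda$ be $\lambda$ times this process. With $b=\lambda^{-\beta}$ we have $\fs_{bV}(\lambda x)=\lambda\fs_{V_\lambda}(x)$. Hence $\fs_{bV}(Y^\lambda)$ is a martingale with bracket $\int_0^{t\wedge R^\lambda}\lambda^2e^{2bV(Y^\lambda_s)}ds$.

Suppose there are uncountably many such $\lambda$. Then for some $L$ there are uncountably many of which any two satisfy the bounds required in Lemma~\ref{LMSEP}. By separability, the random elements of $C[0,1]\times[0,1]$ form a separable metric space under convergence in probability. So we can find, among these parameters, $\lambda$ and $\lambda_n\neq\lambda$ with $(Y^{\lambda_n},R^{\lambda_n})\to(Y^\lambda,R^\lambda)$ in probability. Apply Lemma~\ref{LMSEP} to the two processes stopped at $R^\lambda\wedge R^{\lambda_n}$. For every $r>0$,
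\[
 \bE R^\lambda=\lim_{n\to\infty}\bE\int_0^{R^\lambda\wedge R^{\lambda_n}}1_{\{|Y^\lambda_t-Y^{\lambda_n}_t|\leq r\}}dt\leq Cr^\kappa .
\]
This contradicts $\bP(R^\lambda>0)>0$.
\end{proof}

\begin{corollary}
There is a H\"older continuous function $\sigma$, bounded and bounded away from zero, such that every separable filtered probability space supports a solution $(Z,W)$ of
\[
 dZ_t=\lambda\sigma(Z_t)dW_t,\qquad Z_0=0,
\]
for at most countably many $\lambda>0$. Here $W$ may depend on $\lambda$.
\end{corollary}
\begin{proof}
Take $V$ as in Theorem~\ref{THMC}. Let $\sigma=e^V\circ\fs_V^{-1}$ on $\fs_V([-1,1])$, extended continuously by constants. If $Z$ is a solution, then $\lambda^{-1}\fs_V^{-1}(Z)$, suitably stopped, shows that the space carries $V(\lambda\,\cdot)$. Apply the theorem with $\beta=0$.
\end{proof}

\section{Rigidity in a fractional Brownian potential}\label{SEC5}

Let $\mathbb P$ be the law on $C(\bR)$ of a two-sided fractional Brownian motion with Hurst index $H$. The positive variables $\int_n^{n+1}\int_n^xe^{V(x)-V(y)}dy\,dx$, $n\geq0$, form a stationary sequence, so their sum is $\mathbb P$-a.s. infinite. By this, its mirror image and Feller's test, the distorted Brownian motion $X$ with density $e^{-V}$ is conservative for $\mathbb P$-a.e. $V$. For a fixed $V$, let $\cF^{V,x}$ be the natural filtration of $X$ started from $x$.

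If $H\geq1/2$, the diffusion coefficient of $\fs_V(X)$ has the local modulus of continuity $C\sqrt{h\log(1/h)}$. So $X$ is strong by \cite{YW71}, and $\cF^{V,x}$ is Brownian for a.e. $V$ and all $x$. The other case is as follows.

\begin{theorem}\label{THMB}
Let $0<H<1/2$. For $\mathbb P$-a.e. $V$, the following hold for every $x\in\bR$.
\begin{itemize}
\item[(1)] $X$ is the only $V$-diffusion in $\cF^{V,x}$. In particular, the only automorphism of $\cF^{V,x}$ is the identity, and $\cF^{V,y}$ is not isomorphic to $\cF^{V,x}$ for $y\neq x$.
\item[(2)] Let $Y$ be any regular diffusion on an interval $I$, started from a point, and let $\Phi$ be an isomorphism from its natural filtration onto $\cF^{V,x}$. Then there is a homeomorphism $\phi:I\to\bR$ such that $X_t=\phi(\Phi(Y_t))$ for all $t$.
\item[(3)] Suppose that a distorted Brownian motion on $I$ with density $\tilde\rho$, started from $y$, has a filtration isomorphic to $\cF^{V,x}$. Then $I=\bR$ and, for a constant $c>0$ and one choice of the sign,
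\[
 \tilde\rho(y+z)=c\,e^{-V(x\pm z)}\quad\text{for a.e. }z\in\bR .
\]
\end{itemize}
\end{theorem}

The exceptional set does not depend on $Y$ or $\tilde\rho$. These are arbitrary, and may be chosen with knowledge of $V$.

\subsection{Conditioning on the past}

\begin{lemma}\label{LMCOND}
Let $X$ be a regular diffusion with natural filtration $(\cF_t)$, let $Y$ be continuous and adapted, and let $S$ be a stopping time. On $\{S<\infty\}$, let $\bQ_\omega$ be a regular conditional law of $(X_{S+\cdot},Y_{S+\cdot})$ given $\cF_S$. For a.e. such $\omega$, the following hold under $\bQ_\omega$.
\begin{itemize}
\item[(1)] The first coordinate is the diffusion started from $X_S(\omega)$, and the second is adapted to its natural filtration.
\item[(2)] If $Y$ is a $V$-diffusion in $(\cF_t)$, then the second coordinate is a $V$-diffusion in that filtration, started from $Y_S(\omega)$.
\end{itemize}
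\end{lemma}
\begin{proof}
The strong Markov property identifies the law of the first coordinate. It also shows that, on $\{S<\infty\}$ and up to null sets, $\cF_{S+t}=\cF_S\vee\sigma(X_{S+s}:s\leq t)$. So $Y_{S+t}=F_t(\omega,(X_{S+s})_{s\leq t})$ with $F_t$ jointly measurable, and $\cF_S$-measurable in $\omega$. Using this for rational $t$ gives (1). Being a $V$-diffusion is a martingale problem with countably many test functions. Such a problem is preserved under conditioning \cite[Theorem~1.2.10]{SV79}, which gives (2).
\end{proof}

\subsection{Disjoint regions}

Let $q$ be an interior point of a compact interval $J'$. Denote by $\mathfrak G(V,q,J')$ the path space with the law and the natural filtration of the $V$-diffusion started from $q$ and stopped at the boundary of $J'$. It is separable, and it depends only on the increments of $V$ on $J'$.

\begin{lemma}\label{LMDIS}
Let $0<H<1/2$, and let $J$ be a compact interval disjoint from $J'$. For $\mathbb P$-a.e. $V$, the space $\mathfrak G(V,q,J')$ does not carry $V$ on $J$.
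\end{lemma}
\begin{proof}
Let $\cB$ be the set of pairs $(V,\tilde V)\in C(\bR)^2$ such that $\mathfrak G(V,q,J')$ carries $\tilde V$ on $J$.

We first check that $\cB$ is analytic, hence universally measurable. It is the projection of the set of $(V,\tilde V,\bQ)$, where $\bQ$ is the law of a triple $(X,Y,R)$ in $C(\bR_+,J')\times C(\bR_+,J)\times[0,1]$ such that
\begin{itemize}
\item[(i)] $X_0=q$ a.s. and $\bQ(R>0)>0$;
\item[(ii)] for rational $t$, the pair $(Y_t,R\wedge t)$ is a.s. a function of $X_{\cdot\wedge t}$;
\item[(iii)] $\fs_V(X)$ and $\fs_{\tilde V}(Y)$ are martingales in the filtration of $X$, with the prescribed stopped brackets.
\end{itemize}
Conditions (i) and (iii) are countably many Borel conditions on $(V,\tilde V,\bQ)$. The same is true of (ii). Indeed, let finite $\sigma$-fields $\mathcal A_n$ increase to $\mathcal A$. A bounded variable $\zeta$ is a.s. $\mathcal A$-measurable exactly when $\bE_\bQ[\bE_\bQ[\zeta|\mathcal A_n]^2]\to\bE_\bQ\zeta^2$.

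Now fix $V$, and let $\tilde V_\lambda(x):=\lambda^{-H}\tilde V(\lambda x)$. By Lemma~\ref{LMFBM1} and Theorem~\ref{THMC}, for $\mathbb P$-a.e. $\tilde V$ the set $\{\lambda:(V,\tilde V_\lambda)\in\cB\}$ is countable. Self-similarity and Fubini's theorem give
\[
 \mathbb P\{\tilde V:(V,\tilde V)\in\cB\}=\int_1^2\mathbb P\{\tilde V:(V,\tilde V_\lambda)\in\cB\}\,d\lambda=0 .
\]
Hence $(\mathbb P\otimes\mathbb P)(\cB)=0$.

Membership in $\cB$ depends only on the increments of $V$ on $J'$ and those of $\tilde V$ on $J$. So $\cB$ corresponds to an analytic set of pairs of increment processes, which is null for the product of their laws. By Lemma~\ref{LMFBM2} this set is also null for the joint law of the increments of a single $V$ on $J'$ and $J$. That is, $(V,V)\notin\cB$ for $\mathbb P$-a.e. $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{THMB}}

Fix $V$ such that $X$ is conservative and the conclusion of Lemma~\ref{LMDIS} holds for all rational $q$ and all $J,J'$ with rational endpoints.

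\emph{Proof of (1).} We first show that for rational $q$, every $V$-diffusion $Y$ in $\cF^{V,q}$ starts from $q$. By Blumenthal's law $Y_0$ is a constant $y$. Suppose $y\neq q$. Choose disjoint rational intervals $J'$ and $J$ with $q$ and $y$ in their interiors. Let $R>0$ be the minimum of $1$, the time at which $X$ hits $\partial J'$, and the time at which $Y$ hits $\partial J$. Then $Y_{t\wedge R}$ and $t\wedge R$ are adapted to the filtration of $X$ stopped at $\partial J'$. So $\mathfrak G(V,q,J')$ carries $V$ on $J$, a contradiction.

Now let $Y$ be a $V$-diffusion in $\cF^{V,x}$, with $x$ arbitrary. For rational $t\geq0$ and $q$ let $S:=\inf\{s\geq t:X_s=q\}$. Lemma~\ref{LMCOND} and the previous paragraph give $Y_S=q=X_S$ a.s. on $\{S<\infty\}$. Since $X$ is continuous and has no interval of constancy, these times are a.s. dense in $\bR_+$. Hence $Y=X$.

An isomorphism from $\cF^{V,y}$ onto $\cF^{V,x}$ maps the coordinate process to a $V$-diffusion in $\cF^{V,x}$, hence to $X$. So $y=x$, and the isomorphism is the identity.

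\emph{Proof of (2).} Identify $Y$ with its image under $\Phi$, so that $X$ and $Y$ generate the same filtration. For $y\in I$, let $\phi(y)$ be the point, if there is one, such that the natural filtration of $Y$ started from $y$ is isomorphic to $\cF^{V,\phi(y)}$. By (1) there is at most one such point. Apply Lemma~\ref{LMCOND}~(1) to $(X,Y)$ and to $(Y,X)$. Under $\bQ_\omega$ the two coordinates generate the same filtration. Thus for every stopping time $S$,
\begin{equation}\label{EQPHI}
 \phi(Y_S)\text{ is defined and equals }X_S\quad\text{a.s. on }\{S<\infty\}.
\end{equation}
From an absorbing point the filtration is trivial, so $\phi$ is not defined there. Hence the starting point of $Y$ is not absorbing, and the hitting time $T_y$ of any $y\in I$ is finite with positive probability. By \eqref{EQPHI}, $\phi$ is defined on all of $I$, and no point is absorbing.

Let $a<b$ in $I$. For large $n$, the event $\{T_a\vee T_b\leq n,\ \sup_{t\leq n}|X_t|\leq n\}$ has positive probability. On it $T_y\leq n$ for every $y\in[a,b]$, so \eqref{EQPHI} gives $|\phi|\leq n$ on $[a,b]$. Using \eqref{EQPHI} at rational times, we see that $|X|\leq n$ while $Y\in(a,b)$. For $y\in(a,b)$ we may therefore apply optional stopping to $\fs_V(X)$ between $T_y$ and the next exit of $Y$ from $(a,b)$. If $\tilde\fs$ is the scale function of $Y$, this yields
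\[
 \fs_V(\phi(y))=\frac{\tilde\fs(b)-\tilde\fs(y)}{\tilde\fs(b)-\tilde\fs(a)}\,\fs_V(\phi(a))+\frac{\tilde\fs(y)-\tilde\fs(a)}{\tilde\fs(b)-\tilde\fs(a)}\,\fs_V(\phi(b)).
\]
Hence there are constants $k,k'$ with
\begin{equation}\label{EQAFF}
 \fs_V\circ\phi=k\tilde\fs+k' .
\end{equation}
In particular $\phi$ is continuous, and $X=\phi(Y)$ by \eqref{EQPHI}. Since $X$ visits each real number with positive probability, $k\neq0$ and $\phi$ is a homeomorphism onto $\bR$.

\emph{Proof of (3).} Here $\tilde\fs'=1/\tilde\rho$. Compare the brackets of the two sides of $\fs_V(X)=k\tilde\fs(Y)+k'$. This gives $e^{V\circ\phi}=|k|/\tilde\rho$ a.e. By \eqref{EQAFF}, $\phi$ is locally absolutely continuous and $e^{V\circ\phi}\phi'=k/\tilde\rho$ a.e. So $\phi'=\operatorname{sgn}k$ a.e., and $\phi(y+z)=x\pm z$. The assertion follows with $c=|k|$. \qed

\begin{remark}
Roughness alone does not imply assertion (1). If $V$ is even, then $X\mapsto-X$ is an automorphism of $\cF^{V,0}$. We do not classify the filtrations of all distorted Brownian motions that are not strong.
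\end{remark}

\appendix
\section{Basics of fractional Brownian motion}

Let $V$ be a two-sided fractional Brownian motion with Hurst index $H\in(0,1/2)$.

\begin{lemma}\label{LMFBM1}
Almost surely, $V$ is rough of order $H$.
\end{lemma}
\begin{proof}
Kolmogorov's criterion gives \eqref{EQR1}. For \eqref{EQR2}, fix $L$ and $\varepsilon\in(0,1)$. Let $p:=4/H$ and take an integer $k>2p/\varepsilon$. Put
\[
 \zeta_j(x,h):=V(x+(j+1)h)-2V(x+jh)+V(x+(j-1)h),\qquad1\leq j\leq k .
\]
The vector $|h|^{-H}(\zeta_j)_{j\leq k}$ has a non-degenerate Gaussian law that does not depend on $(x,h)$. Hence
\[
 \mathbb P\big(\max_j|\zeta_j(x,h)|\leq3|h|^{H+\varepsilon}\big)\leq C|h|^{k\varepsilon}.
\]
Take a net of mesh $2^{-np}$ in $\{|x|\leq L,\ 2^{-n-1}\leq|h|\leq2^{-n}\}$, with at most $C2^{2np}$ points. By the Borel--Cantelli lemma, a.s. for all large $n$, $\max_j|\zeta_j|>3|h|^{H+\varepsilon}$ on the net. Since $V$ is locally $H/2$-H\"older, moving to the nearest net point changes $\zeta_j$ by $O(2^{-2n})$. Thus $\max_j|\zeta_j(x,h)|\geq|h|^{H+\varepsilon}$ for all $|x|\leq L$ and all small $h\neq0$. Finally, $\zeta_j$ is a difference of two values of $V(z+h)-V(z)$ with $|z-x|\leq k|h|\leq|h|^{1-\varepsilon}$.
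\end{proof}

The next lemma is a weak form of the local independence studied in \cite{NS09}.

\begin{lemma}\label{LMFBM2}
Let $J'$ and $J$ be disjoint compact intervals. The joint law of the increments of $V$ on $J'$ and on $J$ is absolutely continuous with respect to the product of its two marginals.
\end{lemma}
\begin{proof}
By symmetry and stationarity of the increments, assume $J'\subset(-\infty,0)$ and $J\subset(0,\infty)$. In the representation of Mandelbrot and Van Ness \cite{MV68}, $V|_{J'}$ is a function of the past $(B_u)_{u\leq0}$ of a two-sided Brownian motion. For $x>0$ we have $V=V^-+V^+$, where
\begin{align*}
 V^-(x)&=c_H\int_{-\infty}^0\big((x-u)^{H-1/2}-(-u)^{H-1/2}\big)dB_u,\\
 V^+(x)&=c_H\int_0^x(x-u)^{H-1/2}dB_u .
\end{align*}
The process $V^+$ is independent of the past. The process $V^-$ is determined by the past and is a.s. smooth on $(0,\infty)$, so on $J$ it agrees with a function in $C_c^\infty((0,\infty))$. On any bounded interval $[0,a]$, such a function is the fractional integral of order $H+1/2$ of a square integrable function. It therefore lies in the Cameron--Martin space of $V^+$. Hence the conditional law of $V|_J$ given the past is a.s. equivalent to the law of $V^+|_J$. The unconditional law of $V|_J$ is then equivalent to the same law, and the lemma follows.
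\end{proof}

\begin{thebibliography}{99}

\bibitem{BKR22} J. Backhoff-Veraguas, S. K\"allblad and B. A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.

\bibitem{Ba82} M. T. Barlow. One-dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc. (2)}, 26:335--347, 1982.

\bibitem{BEKSY98} M. T. Barlow, M. \'Emery, F. B. Knight, S. Song and M. Yor. Autour d'un th\'eor\`eme de Tsirelson sur des filtrations browniennes et non browniennes. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math. 1686. Springer, 1998.

\bibitem{BC01} R. F. Bass and Z.-Q. Chen. Stochastic differential equations for Dirichlet processes. \emph{Probab. Theory Related Fields}, 121:422--446, 2001.

\bibitem{BT19} J. Bion-Nadal and D. Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. \emph{Ann. Appl. Probab.}, 29:1609--1639, 2019.

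\bibitem{Br86} T. Brox. A one-dimensional diffusion process in a Wiener medium. \emph{Ann. Probab.}, 14:1206--1218, 1986.

\bibitem{Ch02} A. S. Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.}, 46:406--419, 2002.

\bibitem{CR22} A. M. G. Cox and B. A. Robinson. SDEs with no strong solution arising from a problem of stochastic control. arXiv:2205.02519.

\bibitem{CU24} D. Criens and M. Urusov. On the representation property for 1D general diffusion semimartingales. arXiv:2406.08109.

\bibitem{DFST96} L. Dubins, J. Feldman, M. Smorodinsky and B. Tsirelson. Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion. \emph{Ann. Probab.}, 24:882--904, 1996.

\bibitem{ES99a} M. \'Emery and W. Schachermayer. Brownian filtrations are not stable under equivalent time-changes. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709. Springer, 1999.

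\bibitem{ES99b} M. \'Emery and W. Schachermayer. A remark on Tsirelson's stochastic differential equation. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709. Springer, 1999.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet forms and symmetric Markov processes}. 2nd edition, de Gruyter, 2011.

\bibitem{HS81} J. M. Harrison and L. A. Shepp. On skew Brownian motion. \emph{Ann. Probab.}, 9:309--313, 1981.

\bibitem{HLM17} Y. Hu, K. L\^e and L. Mytnik. Stochastic differential equation for Brox diffusion. \emph{Stochastic Process. Appl.}, 127:2281--2315, 2017.

\bibitem{JS03} J. Jacod and A. N. Shiryaev. \emph{Limit theorems for stochastic processes}. 2nd edition, Springer, 2003.

\bibitem{JLR15} \'E. Janvresse, S. Laurent and T. de la Rue. Standardness of monotonic Markov filtrations. arXiv:1501.02166.

\bibitem{Ka02} O. Kallenberg. \emph{Foundations of modern probability}. 2nd edition, Springer, 2002.

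\bibitem{LG84} J.-F. Le Gall. One-dimensional stochastic differential equations involving the local times of the unknown process. In \emph{Stochastic analysis and applications}, Lecture Notes in Math. 1095. Springer, 1984.

\bibitem{LR02} Y. Le Jan and O. Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.}, 30:826--873, 2002.

\bibitem{Li18} L. Li. On general skew Brownian motions. arXiv:1812.08415.

\bibitem{MV68} B. B. Mandelbrot and J. W. Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.}, 10:422--437, 1968.

\bibitem{Na72} S. Nakao. On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \emph{Osaka J. Math.}, 9:513--518, 1972.

\bibitem{NS09} I. Norros and E. Saksman. Local independence of fractional Brownian motion. \emph{Stochastic Process. Appl.}, 119:3155--3172, 2009.

\bibitem{RY99} D. Revuz and M. Yor. \emph{Continuous martingales and Brownian motion}. 3rd edition, Springer, 1999.

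\bibitem{SV79} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.

\bibitem{Ts97} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.}, 7:1096--1142, 1997.

\bibitem{Ts98} B. Tsirelson. Within and beyond the reach of Brownian innovation. \emph{Doc. Math.}, Extra Vol. ICM III:311--320, 1998.

\bibitem{VK76} A. Yu. Veretennikov and N. V. Krylov. On explicit formulas for solutions of stochastic equations. \emph{Math. USSR-Sb.}, 29:239--256, 1976.

\bibitem{Wa99} J. Warren. On the joining of sticky Brownian motion. In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709. Springer, 1999.

\bibitem{YW71} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.}, 11:155--167, 1971.

\end{thebibliography}

\end{document}
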